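\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{mathtools,amssymb,tikz-cd,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Pm}{\mathcal{P}}
\newcommand{\Rm}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
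\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Mabuchi rays on Hamiltonian $G$-manifolds]{Mabuchi rays, Fourier polarizations and half-form quantization on K\"ahler Hamiltonian $G$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper we prove the conjectures of Baier, Hilgert, Kaya, Mour\~ao and Nunes on K\"ahler quantizations at infinite Mabuchi geodesic time, for every connected K\"ahler manifold with a Hamiltonian action of a compact connected group. The ray generated by a convex invariant function of the moment map converges to a mixed polarization which does not depend on the function. Under the generalized coherent state transform, each isotypic half-form corrected holomorphic section converges to a measure on a Bohr--Sommerfeld level, which may be singular.

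When the moment map is proper, the limit transform is an isomorphism onto the polarized sections of finite energy. These are the square-integrable holomorphic half-form sections on the regular parts of the reduced spaces.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a connected K\"ahler manifold $(M,\omega,J)$, let a compact connected Lie group $G$ act by holomorphic isometries with moment map $\mu$. A smooth invariant function $h$ on $\fg^*$ with positive definite Hessian deforms $J$ through the Hamiltonian flow of $h\circ\mu$ in imaginary time. For $M=T^*K$ and $G=K\times K$, Baier, Hilgert, Kaya, Mour\~ao and Nunes showed that this deformation degenerates to the Kirwin--Wu polarization, and that the holomorphic quantum states become distributions along Bohr--Sommerfeld cycles \cite[Thms.~4.9 and 5.5]{BHKMN}. They conjectured that both statements hold for general $M$ \cite[Conjs.~7.1 and 7.2]{BHKMN}. We prove these conjectures, without assuming compactness, multiplicity-freeness or regularity, and then determine the image of the limit transform.

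Let $\mu_\inv(x)$ be the dominant element of the coadjoint orbit through $\mu(x)$. On a dense open subset $\breve M$, the map $\mu_\inv$ generates a locally free action of a torus $T_\inv$, and there is a diagram
\begin{equation}\label{diagram}
\begin{tikzcd}[column sep=small]
 & \breve M \ar[ld] \ar[rd, "\mu_\inv"] & \\
 \breve M/T_\inv \ar[rr] & & \ft_+ .
\end{tikzcd}
\end{equation}
The fiber of the horizontal arrow over $\xi$ is the K\"ahler orbifold $\OO_\xi\times M^\circ_\xi$, the product of a coadjoint orbit and the regular part of the reduction of $M$ at $\xi$. Our first result identifies the end point of the ray.

\begin{theorem*}[see Prop.~\ref{prop_ray} and Thm.~\ref{thm_pol}]
The imaginary time flow of $h\circ\mu$ defines a Mabuchi ray $(J_t)_{t\geq0}$ of invariant K\"ahler structures on $(M,\omega)$. Their polarizations converge at every point of $M$ to a limit $\Pm_\infty$ which is independent of $h$. On $\breve M$ the convergence is smooth, with rate $1/t$, and $\Pm_\infty$ is the fibering polarization defined by \eqref{diagram} and the K\"ahler structures of the reductions.
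\end{theorem*}

The geodesic equation is understood here as an equation for $J_t$. It is an equation for K\"ahler potentials on $(M,J)$ when the action complexifies and $h$ is uniformly convex. Independence of $h$ settles a point left open in \cite[Conj.~7.1]{BHKMN}.

Let $L$ be a prequantum bundle, $\kappa$ a half-form bundle, and $\HH^\lambda$ the isotypic component of highest weight $\lambda$ in $H^0(M,L\otimes\kappa)$. The generalized coherent state transform (gCST) $C_{t,h}$ takes $\HH^\lambda$ to $J_t$-holomorphic sections. Its definition involves a shift of $\lambda$. The correct shift is $\rho_M$, half the sum of the positive roots which do not vanish on $\mu_\inv(M)$. We denote by $\HH^\lambda_\infty$ the space of $\Pm_\infty$-polarized distributional sections of type $\lambda$ with locally finite energy (Definition~\ref{def_energy}).

\begin{theorem*}[see Thm.~\ref{thm_states}]
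For every $\sigma\in\HH^\lambda$, the sections $C_{t,h}\sigma$ converge, as measures on all of $M$, to an explicit $\sigma_\infty\in\HH^\lambda_\infty$ supported on $\mu_\inv^{-1}(\lambda+\rho_M)$. The map $\sigma\mapsto\sigma_\infty$ is $G$-equivariant and independent of $h$. If $M$ is compact, the norms of $C_{t,h}\sigma$ converge to the half-form norm on the reduced space, up to a factor independent of $\lambda$.
\end{theorem*}

The conjectures do not say whether states are lost in the limit, or whether new ones appear. Our last result shows that neither happens if $\mu$ is proper.

\begin{theorem*}[see Thm.~\ref{thm_iso}]
If $\mu$ is proper, then for every $\lambda$ the limit of the gCST is an isomorphism
\[
\HH^\lambda\longrightarrow\HH^\lambda_\infty\cong V_\lambda\otimes H^0_{(2)}\big(M^\circ_{\lambda+\rho_M},\,L_{\rm red}\otimes\kappa_{\rm red}\big),
\]
where $H^0_{(2)}$ denotes square-integrable holomorphic sections. The right-hand side is understood to be zero unless $\lambda$ lies in the smallest closed face of the Weyl chamber containing $\mu_\inv(M)$.
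\end{theorem*}

Section~\ref{sec_pol} rests on a closed formula for the graph of $J_t$ over $J$. Section~\ref{sec_half} describes the $\Pm_\infty$-polarized sections, and Section~\ref{sec_bundle} proves convergence of the states. Section~\ref{sec_iso} constructs the inverse of the limit transform, and Section~\ref{sec_remarks} discusses the hypotheses. The analysis at singular levels is in the Appendix.

The conjectures were proved for cotangent bundles of compact symmetric spaces in \cite{BFHMN}. For torus actions on compact K\"ahler manifolds, Leung and Wang constructed the ray and its limit \cite{LW1}, described the polarized sections \cite{LW2}, and proved convergence of states at regular weights, without half-forms \cite{LW3}. The half-form corrected theory for subtori acting on toric manifolds is due to Mour\~ao, Nunes, Pereira and Wang \cite{MNPW}. They call limits of this kind Fourier polarizations, record the general problem as open, and conjecture the statement about norms for torus actions. Concentration of states by Laplace's method goes back to \cite{BFMN}, and the gCST to \cite{KMN}. Related recent limits are studied in \cite{FHMN,WY}.

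The third theorem is a form of ``quantization commutes with reduction''. Without half-forms this is the work of \cite{GS82,Sj95,Te}. With half-forms, the reduction map on holomorphic sections was studied for high powers of $L$ by Hall and Kirwin \cite{HK} and Li \cite{Li}, and the equality of indices is due to Paradan \cite{Pa} and Paradan and Vergne \cite{PV}. We borrow two ideas from this literature. We extend sections across the critical levels of the norm square of a moment map by a weight argument, in the manner of \cite{Ki,Te}. The weights are controlled by the ``magical inequality'' of \cite{PV}.

\section{Preliminaries}

\subsection{Lie theoretic conventions}
We fix a maximal torus $T\subset G$, a closed positive chamber $\ft_+$, and an invariant inner product, which identifies $\fg^*$ with $\fg$. Its Hermitian and bilinear extensions to $\fg_\CC$ are $\langle\ ,\ \rangle$ and $(\ ,\ )$. Conjugation, real parts and imaginary parts refer to the real form $\fg$. A vector has weight $\nu\in\ft$ if each $X\in\ft$ acts on it by $i\nu(X):=i\langle\nu,X\rangle$. The irreducible module $V_\lambda$ has a unit highest weight vector $v_\lambda$, and $\rho$ is half the sum of the positive roots.

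For $\xi\in\fg$, the operator $D=-i\ad\xi$ is Hermitian, $\bar D=-D$, and $|D|$ is real. The negative, zero and positive spectral subspaces of $D$ give
\[
\fg_\CC=\bar\fn_\xi\oplus\fg_{\xi,\CC}\oplus\fn_\xi .
\]
If $\xi\in\ft$, then $D$ acts on the root space $\fg_\alpha$ by $\alpha(\xi)$.

\subsection{Equivariant geometry of $M$}
Let $n=\dim_\CC M$, and let $X^\#$ be the vector field generated by $X\in\fg$. The moment map is equivariant and satisfies $d\langle\mu,X\rangle=\iota_{X^\#}\omega$, so that $\langle\mu,X\rangle$ has gradient $JX^\#$. We extend $\#$ complex linearly to $\fg_\CC\to TM\otimes\CC$.

We regard $T_xM\cong T^{1,0}_xM$ as a Hermitian space and define
\[
R:\fg_\CC\to T_xM,\qquad R(X+iX')=X^\#+JX'^\#.
\]
These holomorphic vector fields generate a local action of $G_\CC$, which need not be global. Put $\xi=\mu(x)$. Then $d\mu(v)=\im R^*v$ and $d\mu(X^\#)=[X,\xi]$, whence
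\begin{equation}\label{eq_Q}
Q:=R^*R=Q_0+D,\qquad Q_0\ \text{real symmetric},\quad \langle Q_0X,X\rangle=|X^\#|^2 .
\end{equation}
Since $\bar Q=Q_0-D\geq0$, we have $Q\geq2D$. In particular $R$ is injective on $\fn_\xi$.

We write a complex tangent vector as $U=(v,w)$, where $v=U^{1,0}$ and $w=\bar U^{1,0}$. Then $Z^\#=(RZ,R\bar Z)$ and
\begin{equation}\label{eq_dmu}
2i\,d\mu(U)=R^*v-\overline{R^*w}.
\end{equation}
The polarization of a complex structure will be its bundle of $(0,1)$-vectors. A complex structure on a subspace of $T_xM$ is compatible with $\omega$ if and only if its nonzero $(0,1)$-vectors satisfy
\begin{equation}\label{eq_crit}
\langle v,w'\rangle=\langle v',w\rangle\qquad\text{and}\qquad |v|<|w|.
\end{equation}

We recall the principal cross-section theorem \cite[\S3]{LMTW}. There is a unique open face $\tau$ of $\ft_+$ such that $\mu_\inv(M)\subset\bar\tau$ and $Y:=\mu^{-1}(\tau)\neq\emptyset$. The set $Y$ is a connected symplectic submanifold. The derived group $G'_\tau$ of the centralizer $G_\tau$ acts trivially on it, and $G\times_{G_\tau}Y\to M$ is an open embedding with dense image.

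Let $\fz$ be the center of $\fg_\tau$, let $\fm=\fg_\tau^\perp$, and let $\fn=\fn_\xi$ for $\xi\in\tau$. Then $T_yY=\ker d\mu_\fm$, and $T_yM=\fm^\#\oplus T_yY$ is an $\omega$-orthogonal sum. We put
\[
\rho_M=\tfrac12\sum_{\fg_\alpha\subset\fn}\alpha\ \in\tau .
\]
Let $\fz_0\subset\fz$ be the subalgebra acting trivially on $Y$, let $\fa$ be its orthogonal complement in $\fz$, and let $r=\dim\fa$. Then $\mu(Y)$ lies in an affine space $\mathbb A$ parallel to $\fa$. The torus $T_\inv$ is the quotient of $G_\tau$ acting effectively on $Y$. We identify its Lie algebra with $\fa$, and let it act on $GY$ commuting with $G$. It acts locally freely on the dense open set $Y^\circ$ where $\mu:Y\to\mathbb A$ is a submersion. For $\xi\in\tau$ we write
\[
\breve M=GY^\circ,\quad Y_\xi=\mu^{-1}(\xi),\quad Y_\xi^\circ=Y_\xi\cap Y^\circ,\quad M^\circ_\xi=Y^\circ_\xi/T_\inv .
\]

\subsection{Quantization data}
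From Section~\ref{sec_half} on, $L$ is a Hermitian line bundle with a connection $\nabla$ of curvature $-i\omega$, and $\kappa$ is a square root of the canonical bundle $\KK$. We assume that $G$ acts on both, by
\[
Z\cdot s=-\nabla_{Z^\#}s+i(\mu,Z)s\qquad\text{and}\qquad Z\cdot\Omega=-\LL_{Z^\#}\Omega
\]
on sections of $L$ and $\KK$. This is automatic if $G$ is simply connected. We put $E=L\otimes\kappa$.

A torus fixing a point $x$ acts linearly in suitable holomorphic coordinates $z_j$, say with weights $\nu_j$. On its Lie algebra,
\begin{equation}\label{eq_weight}
\mu=\mu(x)-\tfrac12\sum|z_j|^2\nu_j+O(|z|^3),\qquad E_x\text{ has weight }\mu(x)-\tfrac12\sum\nu_j .
\end{equation}
The function $z_j$ has weight $-\nu_j$.

\section{The limit polarization $\Pm_\infty$}\label{sec_pol}

\subsection{Mabuchi rays}
Put $a=(\nabla h)\circ\mu$, $H=(\Hess h)\circ\mu$ and $\gamma_t=\exp(ita):M\to G_\CC$. The Hamiltonian vector field of $h\circ\mu$ is $X_h=a^\#$. By equivariance we may compute at points where $\xi=\mu(x)\in\ft_+$.

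Equivariance of $\nabla h$ shows that $a$ is central in $\fg_\xi$ and that $H[X,\xi]=[X,a]$. Hence $H$ preserves $\fg_\xi$, and acts on $\fg_\alpha$ by $\alpha(a)/\alpha(\xi)>0$ if $\alpha(\xi)\neq0$. In particular $a$ and $\xi$ lie in the same open face. The formula for the derivative of $\exp$ gives
\[
\gamma_t^{-1}d\gamma_t=iS_t\,d\mu,\qquad S_t=\int_0^te^{-is\ad a}H\,ds .
\]
For $t>0$ put $B_t=2S_t^{-1}+D$. Then
\begin{equation}\label{eq_SB}
\begin{aligned}
&S_t=tH, && B_t=2(tH)^{-1} &&\text{on }\fg_{\xi,\CC},\\
&S_t=\frac{e^{t\alpha(a)}-1}{\alpha(\xi)}, && B_t=\alpha(\xi)\coth\frac{t\alpha(a)}2 &&\text{on }\fg_\alpha,\ \alpha(\xi)\neq0 .
\end{aligned}
\end{equation}
Thus $S_t$ is positive Hermitian. The key point is that $B_t$ is even in $\alpha$, hence \emph{real} symmetric, and that it decreases to $|D|$ as $t\to\infty$. We define
\[
A_tv=v+R\big(iS_t\,d\mu(v)\big)\quad(v\in T_xM),\qquad \Delta_t=\det\big(1+\tfrac12S_tQ\big)\geq1 .
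\]

\begin{lemma}\label{lem_det}
The complex linear part of $A_t$ has determinant $\Delta_t$, and $\det_\RR A_t=\Delta_{2t}$. Moreover
\begin{equation}\label{eq_Delta}
\Delta_t=\det\big(\tfrac t2H|_{\fg_\xi}\big)\prod_{\alpha(\xi)>0}\frac{\sinh^2(t\alpha(a)/2)}{\alpha(\xi)^2}\cdot\det(B_t+Q_0).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq_dmu},
\begin{equation}\label{eq_A}
(A_tU)^{1,0}=v+\tfrac12RS_t\big(R^*v-\overline{R^*w}\big).
\end{equation}
So the complex linear part is $1+\frac12RS_tR^*$, which has determinant $\Delta_t$. Since $2S_t^{-1}+Q=B_t+Q_0$, we have $\Delta_t=\det(\frac12S_t)\det(B_t+Q_0)$, and this is \eqref{eq_Delta}.

Finally, $\det_\RR A_t$ is the determinant of $1+d\mu\circ R\circ iS_t=1+\re(QS_t)$ on $\fg$. By \eqref{eq_SB} this operator equals $(B_{2t}+Q_0)\re S_t$. Here $\re S_t$ is $tH$ on $\fg_\xi$ and $\sinh(t\alpha(a))/\alpha(\xi)$ on $\fg_\alpha$. Now compare with \eqref{eq_Delta} at time $2t$.
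\end{proof}

\begin{proposition}\label{prop_ray}
(a) For all $t\geq0$, the tensor $J_t=A_t^{-1}JA_t$ is an invariant K\"ahler structure on $(M,\omega)$, and $\dot J_t=\LL_{J_tX_h}J_t$. For $t>0$ its polarization is
\begin{equation}\label{eq_graph}
\Pm_t=\big\{(v,w)\ :\ v=R\,(B_t+Q_0)^{-1}\,\overline{R^*w}\big\}.
\end{equation}

(b) Suppose that the action extends to $G_\CC$ and that $h$ is uniformly convex. Then $\psi_t(x)=\gamma_t(x)\cdot x$ is a biholomorphism $(M,J_t)\to(M,J)$, and
\[
(\psi_t^{-1})^*\omega=\omega+i\partial\bar\partial\varphi_t\qquad\text{with}\qquad\psi_t^*\dot\varphi_t=-2\,h\circ\mu .
\]
\end{proposition}

Constancy of $\psi_t^*\dot\varphi_t$ is the Mabuchi geodesic equation \cite[\S2.3]{BHKMN}. The equation in (a) is its form in the symplectic picture: it says that $J_t$ is obtained from $J$ by the flow of $X_h$ in imaginary time.

\begin{proof}
(a) By Lemma~\ref{lem_det}, $A_t$ is invertible. For $(t,x)$ near a given $(t_0,x_0)$, put
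\begin{equation}\label{eq_phi}
g=\gamma_{t_0}(x_0)^{-1}\gamma_t(x),\qquad \phi_t(x)=g\cdot x .
\end{equation}
This only uses the local action. We have $d\phi_t=g_*A_t$, so $J_t=\phi_t^*J$ is integrable. Since $d\mu(X_h)=0$, we have $A_tX_h=X_h$. Hence $\partial_t\phi_t=g_*JX_h=d\phi_t(J_tX_h)$, which gives the equation for $\dot J_t$.

Setting \eqref{eq_A} equal to zero and solving for $v$ gives \eqref{eq_graph}. The operator $W=(B_t+Q_0)^{-1}$ is real symmetric, which gives the first condition in \eqref{eq_crit}. As $W^{1/2}$ is real and $Q<2S_t^{-1}+Q=W^{-1}$, the map $w\mapsto v$ has norm at most
\[
\|RW^{1/2}\|^2=\|W^{1/2}QW^{1/2}\|<1 .
\]
This is the second condition.

(b) Let $y=\psi_t(x)$. The curve $s\mapsto\exp(isa(x))x$ is a gradient line of $\langle\mu,a(x)\rangle$. By convexity,
\[
h(\mu(y))-h(\mu(x))\geq\langle\mu(y)-\mu(x),a(x)\rangle\geq0 .
\]
So if $(t,y)$ stays in a compact set, then so do $\mu(x)$, $a(x)$ and $x=\gamma_t(x)^{-1}y$. Thus $(t,x)\mapsto(t,\psi_t(x))$ is a proper local diffeomorphism of $[0,\infty)\times M$. It is therefore a covering, and it has one sheet because $\psi_0=\mathrm{id}$. Finally, $\omega_t=(\psi_t^{-1})^*\omega$ satisfies
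\[
\psi_t^*\dot\omega_t=-\LL_{J_tX_h}\omega=-2i\partial_t\bar\partial_t(h\circ\mu),
\]
where $\partial_t,\bar\partial_t$ are here the operators of $J_t$.
\end{proof}

\subsection{The K\"ahler structure of the cross-section}
The cross-section is not in general a complex submanifold. It is, however, a transversal to the holomorphic foliation generated by $\fn$ (compare \cite[\S6]{GJS}). A subscript $\fm$ on an operator denotes its compression to $\fm$.

\begin{lemma}\label{lem_Y}
For $y\in Y$ we have $T_yM=T_yY\oplus R\fn$. The resulting complex structure $J_Y$ on $T_yY\cong T_yM/R\fn$ makes $(Y,\omega)$ a K\"ahler manifold. The form $q(X)=|X^\#|_Y^2$ on $\fg_\tau$ is the Schur complement of $(|D|+Q_0)_\fm$ in $|D|+Q_0$.
\end{lemma}

\begin{proof}
For $Z\in\fg_{\tau,\CC}\oplus\fn$ we have $DZ=|D|Z$, so
\begin{equation}\label{eq_RZ}
d\mu(RZ)=(|D|+Q_0)\im Z .
\end{equation}
The map $\im:\fn\to\fm$ is bijective and $(|D|+Q_0)_\fm$ is positive definite. This proves the decomposition. The structure $J_Y$ is integrable, being that of the local leaf space.

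Let $U=(v,w)$ and $U'=(v',w')$ lie in $T^{0,1}Y$. Then $v=RZ$ and $v'=RZ'$ with $Z,Z'\in\fn$. By \eqref{eq_dmu}, $\overline{R^*w}\equiv QZ$ modulo $\fg_{\tau,\CC}$, and likewise for $U'$. Since $\fn$ is isotropic,
\[
\langle v,w'\rangle-\langle v',w\rangle=(Z,QZ')-(Z',QZ)=2(Z,DZ')=0 .
\]
Moreover $|v|^2=\langle\overline{R^*w},Z\rangle\leq|w|\,|R\bar Z|$, while $|R\bar Z|^2=|v|^2-2\langle DZ,Z\rangle<|v|^2$ if $Z\neq0$. So \eqref{eq_crit} holds.

Finally, $J_YX^\#=R(iX+Z)$, where $Z\in\fn$ is determined by the vanishing of the $\fm$-component of $(|D|+Q_0)(X+\im Z)$. Then
\[
q(X)=\langle d\mu(J_YX^\#),X\rangle=\langle(|D|+Q_0)(X+\im Z),X\rangle ,
\]
which is the Schur complement.
\end{proof}

Thus $M^\circ_\xi$ is a K\"ahler reduction of $Y^\circ$ by a torus. The form $q$ vanishes on $\fg'_\tau\oplus\fz_0$, and we regard it as an operator on $\fa$. We also define a positive function on $Y$, extended invariantly to $GY$, by
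\[
b=\det(|D|+Q_0)_\fm\big/\det(2|D|)_\fm .
\]

\subsection{Convergence of polarizations}

\begin{theorem}\label{thm_pol}
Let $x\in M$ be any point, $\xi=\mu(x)$ and $\fq=\fg_{\xi,\CC}\oplus\fn_\xi$. As $t\to\infty$, the space $\Pm_t$ at $x$ converges to
\begin{equation}\label{eq_Pinf}
\Pm_\infty=\bar\fn_\xi^\#\oplus\big\{U\ :\ d\mu(U)=0,\ U^{1,0}\in R\fq\big\},
\end{equation}
and the real vectors in $\Pm_\infty$ are exactly $\fg_\xi^\#$. On compact subsets of $\breve M$ the error is $O(1/t)$ in every $C^k$ norm. Along $Y^\circ$,
\begin{equation}\label{eq_PY}
\Pm_\infty=\bar\fn^\#\oplus\Pm^Y_\infty,\qquad \Pm^Y_\infty=\fa_\CC^\#\oplus\big(T^{0,1}Y\cap\ker d\mu\big).
\end{equation}
So on $\breve M$ the real directions are the $T_\inv$-orbits, and the complex directions are those of $\OO_\xi\times M^\circ_\xi$.
\end{theorem}

\begin{proof}
The operator $N=|D|+Q_0\geq0$ has kernel $\fg_x$, the stabilizer algebra. As $R$ kills $\fg_x$, only the compression of $(B_t+Q_0)^{-1}$ to $\fg_x^\perp$ enters \eqref{eq_graph}. This compression is the inverse of a Schur complement, which lies between the compressions of $N$ and of $N+(B_t-|D|)$. Since $B_t-|D|=O(1/t)$, the limit exists. It consists of the $(v,w)$ such that
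\begin{equation}\label{eq_limit}
v=RZ,\qquad \overline{R^*w}=NZ\qquad\text{for some }Z\in\fg_\CC .
\end{equation}
Along $Y^\circ$ the space $\fg_x=\fg'_\tau\oplus\fz_0$ is constant. There $B_t-|D|$ equals $2(tH)^{-1}$ on $\fg_\tau$, and it is exponentially small on $\fm$ together with its derivatives. This gives the $C^k$ estimates.

If $U$ satisfies \eqref{eq_limit}, then $2i\,d\mu(U)=(D-|D|)Z\in\bar\fn_\xi$, and this vanishes exactly when $Z\in\fq$. Conversely, if $d\mu(U)=0$ and $v=RZ$ with $Z\in\fq$, then $\overline{R^*w}=QZ=NZ$. For $Z\in\bar\fn_\xi$ the vector $Z^\#$ satisfies \eqref{eq_limit}, because $\bar QZ=NZ$. Also, $d\mu$ maps $\bar\fn_\xi^\#$ isomorphically onto $\bar\fn_\xi$. This proves \eqref{eq_Pinf}.

If $U$ is real, then $d\mu(U)\in\bar\fn_\xi\cap\fg=0$. So $Z\in\fq$, and $NZ=R^*v$ is real. Hence $\im Z\in\fg_x\subset\fg_\xi$ and $\re Z\in\fq\cap\fg=\fg_\xi$, so $U\in\fg_\xi^\#$. The reverse inclusion is clear.

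To get \eqref{eq_PY}, subtract from an element of the second summand of \eqref{eq_Pinf} a vector in $\fg_{\tau,\CC}^\#=\fa_\CC^\#$ so that its $(1,0)$-part lies in $R\fn$.
\end{proof}

In the multiplicity-free case $M_\xi^\circ$ has dimension zero, and $\Pm_\infty$ is the Fourier polarization of \cite[\S3.4]{BHKMN}.

\section{Half-form corrected quantization in $\Pm_\infty$}\label{sec_half}

\subsection{Half-forms in families}
For $t\in[0,\infty]$, let $\KK_t$ be the line of complex $n$-forms annihilated by $\Pm_t$. Since $\Pm_t$ is a graph over $T^{0,1}M$, taking the $(n,0)$-component is an isomorphism $\KK_t\to\KK$. We use it to regard $\kappa$ as a square root of every $\KK_t$. All quantum states are then generalized sections of the one bundle $E$, which we identify with $E$-valued distributions by means of the Liouville measure.

A section is \emph{$\Pm_t$-polarized} if it is covariantly constant along $\Pm_t$. Here we use $\nabla$ on $L$, and on $\kappa$ the square root of the partial connection $\nabla_U\Omega=\iota_Ud\Omega$ of $\KK_t$. For $t=\infty$ this condition is imposed on $\breve M$.

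A form of type $(n,0)$ has as its norm the absolute value it takes on a unitary basis. For $\Omega\in\KK$, Lemma~\ref{lem_det} says that $A_t^*\Omega\in\KK_t$ has $(n,0)$-component $\Delta_t\Omega$ and norm $\Delta_{2t}^{1/2}|\Omega|$. Hence the norm of $J_t$ on $E$ is
\begin{equation}\label{eq_norm}
|e|_t^2=\Delta_t^{-1}\Delta_{2t}^{1/2}\,|e|^2 .
\end{equation}
Let $\widetilde\Delta_t$ be the invariant function which equals $e^{-2t\rho_M(a)}\Delta_t$ on $\mu^{-1}(\ft_+)$. In expressions with $q$, the operator $H$ is compressed to $\fa$.

\begin{lemma}\label{lem_asy}
On all of $M$ we have $\widetilde\Delta_t\leq(t/t_0)^{\dim G}\widetilde\Delta_{t_0}$ for $t\geq t_0>0$. On each compact subset of $Y$ there is $c>0$ such that
\[
\widetilde\Delta_t=b\,\det\big(1+\tfrac t2Hq\big)\,\big(1+O(e^{-ct})\big).
\]
\end{lemma}

\begin{proof}
Since $\xi\in\bar\tau$, we have $\sum_{\alpha(\xi)>0}\alpha(a)=2\rho_M(a)$. So \eqref{eq_Delta} becomes
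\[
\widetilde\Delta_t=\det\big(\tfrac t2H|_{\fg_\xi}\big)\prod_{\alpha(\xi)>0}\Big(\frac{1-e^{-t\alpha(a)}}{2\alpha(\xi)}\Big)^2\det(B_t+Q_0).
\]
The first claim follows because $1-e^{-s}$ is concave and $B_t$ decreases. On $Y$, factor the last determinant as $\det(B_t+Q_0)_\fm\det(2(tH)^{-1}+q_t)$ by taking the Schur complement. By \eqref{eq_SB} and Lemma~\ref{lem_Y}, $q_t=q+O(e^{-ct})$. The second claim follows after decreasing $c$, since $\det(1+\frac t2Hq)\geq1$.
\end{proof}

\subsection{Restriction to the cross-section}
Fix a basis of root vectors of $\fn$. Contracting with their images under $R$ and restricting to $Y$ defines an isomorphism $\Omega\mapsto\Omega_Y$ from $\KK|_Y$ to the canonical bundle of $(Y,J_Y)$. It raises weights by $2\rho_M$.

The bundle $E|_Y$ is holomorphic, its holomorphic sections being the restrictions of local $\fn$-invariant holomorphic sections of $E$. This agrees with the structure given by $\nabla$ and by the canonical bundle of $Y$, because $(\mu,\fn)=0$ on $Y$ and $\fn$ is unimodular. The semisimple group $G'_\tau$ acts trivially on $E|_Y$.

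Suppose that a subtorus of the center of $G_\tau$ fixes $y\in Y$, with weights $\nu_j$ on $T_yY$. By \eqref{eq_weight}, the product of a Laurent monomial $z^k$ and a holomorphic frame of pure weight has weight $\lambda$ for this subtorus if and only if, on its Lie algebra,
\begin{equation}\label{eq_monomial}
\mu(y)-(\lambda+\rho_M)=\sum_j\big(k_j+\tfrac12\big)\nu_j .
\end{equation}

\begin{lemma}\label{lem_nec}
Highest weight vectors in $\HH^\lambda$ restrict injectively to holomorphic sections of $E|_Y$. If $\HH^\lambda\neq0$, then $\lambda\in\bar\tau$ and $\lambda+\rho_M\in\tau\cap\mathbb A$.
\end{lemma}

\begin{proof}
Such vectors are $\fn$-invariant, and the local $\fn$-orbits through $Y$ fill an open set. This proves injectivity. As $G'_\tau$ acts trivially on $E|_Y$, we get $\lambda\in\fz\cap\ft_+=\bar\tau$. Finally, \eqref{eq_monomial} for $\fz_0$ gives $\lambda+\rho_M\in\mathbb A$.
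\end{proof}

Let $\theta$ be the left-invariant form of degree $\dim\fn$ on $G$ which is annihilated by $\fg_{\tau,\CC}\oplus\bar\fn$ and equals $1$ on the chosen basis of $\fn$. We also view it as a form on $\fm^\#\oplus T_yY$. For an orthonormal basis $X_1,\dots,X_r$ of $\fa$, write $d\mu_\fa=\bigwedge_j d\langle\mu,X_j\rangle$ and $\iota_\fa=\iota_{X_r^\#}\cdots\iota_{X_1^\#}$.

\begin{lemma}\label{lem_forms}
Let $y\in Y^\circ_\xi$ and $\Omega\in\KK_y$.

(a) The form $\theta\wedge d\mu_\fa\wedge\iota_\fa\Omega_Y\in\KK_\infty$ has $(n,0)$-component $(2i)^{-r}\,b\det q\cdot\Omega$.

(b) As a canonical form on $\OO_\xi\times M^\circ_\xi$, the form $\theta\wedge\iota_\fa\Omega_Y$ has norm $(b\det q)^{1/2}|\Omega|$.
\end{lemma}

\begin{proof}
(a) By Lemma~\ref{lem_asy}, the $(n,0)$-components of the forms
\[
\det(tH)_\fa^{-1}\,e^{-2t\rho_M(a)}A_t^*\Omega\in\KK_t
\]
converge to $2^{-r}b\det q\cdot\Omega$. So these forms converge to an element of $\KK_\infty$, which is $\theta\wedge\Omega'$ by \eqref{eq_PY}. We find $\Omega'$ by contracting with $\fn^\#$ and restricting to $T_yY$. For $Z\in\fg_\alpha\subset\fn$ we have $(A_tZ^\#)^{1,0}=e^{t\alpha(a)}RZ$. For $v\in T_yY$ we have $A_tv\equiv v+tJ_Y(H\,d\mu(v))^\#$ modulo $R\fn$. Taking the leading term in $t$ gives $\Omega'=i^r\,d\mu_\fa\wedge\iota_\fa\Omega_Y$.

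(b) Let $\Lambda$ be the automorphism of $T_yM$ which fixes $T_yY$ and sends $(Z+\bar Z)^\#$ to $RZ$ for $Z\in\fn$. We have $d\mu((Z+\bar Z)^\#)=2|D|\im Z$, so \eqref{eq_RZ} gives $\det\Lambda=b$. Moreover
\[
\Lambda^*(\Omega\wedge\bar\Omega)=(\theta\wedge\Omega_Y)\wedge\overline{(\theta\wedge\Omega_Y)} .
\]
Hence $|\theta\wedge\Omega_Y|^2=b|\Omega|^2$ for the product K\"ahler structure on $\fm^\#\oplus T_yY$. Contraction with $\fa$ multiplies the squared norm by $\det q$.
\end{proof}

\subsection{Polarized sections}
For $\xi\in\tau$ define an invariant measure $\delta_\xi$ by
\[
\int F\,d\delta_\xi=\vol(\OO_\xi)\int_G\int_{Y_\xi^\circ}F(ky)\,d\!\vol(y)\,dk .
\]
Here $\vol(\OO_\xi)$ is the symplectic volume, $dk$ is normalized Haar measure, and $d\!\vol$ is the Riemannian measure induced by the K\"ahler metric of $Y$. By Lemma~\ref{lem_laplace}, $\delta_\xi$ is locally finite on all of $M$.

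Let $\lambda\in\bar\tau$ be a dominant weight and $\xi=\lambda+\rho_M$. Let $\Rm^\lambda$ be the space of smooth sections of $E$ over $Y^\circ_\xi$ which have weight $\lambda$ and are killed by $\bar\partial$ along $T^{0,1}Y\cap\ker d\mu$. For $\lambda\notin\bar\tau$ put $\Rm^\lambda=0$. We regard $v\otimes u\in V_\lambda\otimes\Rm^\lambda$ as the section
\[
ky\longmapsto\langle v,kv_\lambda\rangle\;k\cdot u(y)
\]
of $E$ over $GY^\circ_\xi$.

Replacing $\sqrt{\Omega}$ by $\sqrt{\iota_\fa\Omega_Y}$ identifies $\Rm^\lambda$ with the holomorphic sections over $M^\circ_\xi$ of the reduced half-form corrected bundle $L_{\rm red}\otimes\kappa_{\rm red}$. Similarly, replacing $\sqrt\Omega$ by $\sqrt{\theta\wedge\iota_\fa\Omega_Y}$ turns $\varsigma\in V_\lambda\otimes\Rm^\lambda$ into a holomorphic half-form section $\varsigma^\flat$ on $\OO_\xi\times M^\circ_\xi$. By the Borel--Weil theorem, all holomorphic sections of that bundle arise in this way.

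\begin{proposition}\label{prop_polarized}
The $\Pm_\infty$-polarized generalized sections of $E$ over $\breve M$ of type $\lambda$ are exactly the sections
\[
s_\varsigma=\pi^{r/2}\,b^{1/2}\,\varsigma\;\delta_{\lambda+\rho_M},\qquad \varsigma\in V_\lambda\otimes\Rm^\lambda .
\]
\end{proposition}

\begin{proof}
Pull back along $G\times Y^\circ\to\breve M$. The distribution $\bar\fn\oplus\Pm_\infty^Y$ maps onto $\Pm_\infty$, and $\KK_\infty$ pulls back to $\theta\wedge\KK^Y_\infty$, where $\KK^Y_\infty$ is the canonical bundle of $\Pm_\infty^Y$. For $Z\in\bar\fn$ we have $\iota_Zd\theta=0$, and $(\mu,Z)=0$ on $Y$. So $s$ is polarized if and only if $F(k,y)=(k^{-1}s)(y)$ is killed by the left-invariant fields in $\bar\fn$ and is $\Pm^Y_\infty$-polarized in $y$.

Let $j$ be a $G$-map from $V_\lambda$ to generalized sections, and take $s=j(v)$. Then $F$ is smooth in $k$. The first condition, for all $v$, says that $v\mapsto j(v)|_Y$ factors through $V_\lambda/\bar\fn V_\lambda$. This is the irreducible $G_\tau$-module of highest weight $\lambda$. As $G'_\tau$ acts trivially on $E|_Y$, either $j=0$, or $\lambda\in\bar\tau$ and $F=\langle v,kv_\lambda\rangle F_0(y)$ with $F_0$ of weight $\lambda$. In the second case $\xi=\lambda+\rho_M$ lies in $\mathbb A$, by \eqref{eq_monomial}.

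Locally on $Y^\circ$, choose a holomorphic frame $e$ of $L$ with $X\cdot e=i\xi(X)e$ for $X\in\fa$, and an $\fa$-invariant holomorphic frame $\Omega_Y$. Then $\Omega'=d\mu_\fa\wedge\iota_\fa\Omega_Y$ is a closed frame of $\KK^Y_\infty$. Write $F_0=f\,e\otimes\sqrt{\Omega'}$. The weight condition says that $f$ is $\fa$-invariant. Since $\nabla_{X^\#}e=i\langle\mu-\xi,X\rangle e$, being polarized along $\fa^\#$ then means $(\mu-\xi)f=0$. Equivalently, $f=f_0\,\delta(\mu-\xi)$ with $f_0$ an $\fa$-invariant generalized function on $Y_\xi^\circ$.

The remaining equations are the Cauchy--Riemann equations for $f_0$ on the local quotient. So $f_0$ is smooth, and $u=f_0\,e\otimes\sqrt{\Omega_Y}$ defines an element of $\Rm^\lambda$. Conversely, every element of $\Rm^\lambda$ arises in this way. By Lemma~\ref{lem_forms}(a), as a section of $E$,
\[
F_0=(2i)^{-r/2}(b\det q)^{1/2}\,u\,\delta(\mu-\xi).
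\]
By the coarea formula, $(\det q)^{1/2}\delta(\mu-\xi)$ is the Riemannian measure of $Y^\circ_\xi$. This gives the stated form, the constant being absorbed into $\varsigma$.
\end{proof}

\begin{definition}\label{def_energy}
The \emph{energy measure} of $s_\varsigma$ is $\pi^{r/2}b^{1/2}|\varsigma|^2\delta_{\lambda+\rho_M}$, and $\|s_\varsigma\|_\infty^2$ is its total mass. The space $\HH^\lambda_\infty$ consists of the $s_\varsigma$ whose energy measure is locally finite on $M$.
\end{definition}

Elements of $\HH_\infty^\lambda$ are $E$-valued measures on all of $M$. The $T_\inv$-orbits in $Y^\circ$ have Riemannian density $(\det q)^{1/2}$, so Lemma~\ref{lem_forms}(b) gives
\begin{equation}\label{eq_energy}
\|s_\varsigma\|^2_\infty=\pi^{r/2}\vol(T_\inv)\,\|\varsigma^\flat\|^2_{L^2(\OO_\xi\times M^\circ_\xi)} .
\end{equation}
If $\mu$ is proper, then $Y_\xi$ is compact, and Schur orthogonality gives
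\[
\HH^\lambda_\infty\cong V_\lambda\otimes H^0_{(2)}(M_\xi^\circ,L_{\rm red}\otimes\kappa_{\rm red}).
\]
This is the statement of \cite[Conj.~3.15]{BHKMN} for $\Pm_\infty$, with an explicit finite energy condition.

\section{The extended quantum bundle}\label{sec_bundle}

\subsection{The generalized coherent state transform}
The prequantum operator of $h\circ\mu$ is
\[
\hat h=(i\nabla_{X_h}+h\circ\mu)\otimes1+1\otimes i\LL_{X_h}.
\]
A section $\sigma\in\HH^\lambda$ spans a finite-dimensional $G$-module. The group $G_\CC$ acts on this module even if it does not act on $M$.

\begin{proposition}\label{prop_cst}
For $\sigma\in\HH^\lambda$, the section
\[
\sigma_t(x)=e^{t(h(\mu)-\langle\mu,a\rangle)}\,\Delta_t^{1/2}\,\big(\gamma_t(x)^{-1}\sigma\big)(x)
\]
is $\Pm_t$-polarized. As a family of $L$-valued half-forms it solves $\partial_t\sigma_t=\hat h\sigma_t$ with $\sigma_0=\sigma$. Thus $\sigma_t=e^{t\hat h}\sigma$.
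\end{proposition}

\begin{proof}
Use the notation \eqref{eq_phi}, and write locally $\gamma_{t_0}(x_0)^{-1}\sigma=s\otimes\sqrt\Omega$ with holomorphic factors. The form $\phi_t^*\Omega$ is a closed section of $\KK_t$, with $(n,0)$-component $\Delta_t\,(g^{-1}\Omega)(x)$. Therefore
\[
\sigma_t=s_t\otimes\sqrt{\phi_t^*\Omega},\qquad s_t=e^{t(h(\mu)-\langle\mu,a\rangle)}\tilde s,\qquad \tilde s(x)=(g^{-1}s)(x).
\]
Let $s'$ be the holomorphic section $g^{-1}s$, with $g$ frozen at its value at $(t,x)$. From $g^{-1}dg=iS_t\,d\mu$ and $g^{-1}\partial_tg=ia$ we get, at $x$,
\[
\nabla_U\tilde s=\nabla_{A_tU}s'+(\mu,S_t\,d\mu(U))s',\qquad \partial_t\tilde s=i\nabla_{X_h}s'+\langle\mu,a\rangle s'.
\]
Since $[a,\mu]=0$, we have $(\mu,S_t\,d\mu)=t\langle\mu,da\rangle=t\,d(\langle\mu,a\rangle-h(\mu))$. Hence $\nabla_Us_t=0$ for $U\in\Pm_t$, and $\partial_ts_t=(i\nabla_{X_h}+h\circ\mu)s_t$. Finally,
\[
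\partial_t\,\phi_t^*\Omega=\LL_{J_tX_h}\phi_t^*\Omega=i\LL_{X_h}\phi_t^*\Omega ,
\]
because $\phi_t^*\Omega$ is closed and of top holomorphic degree for $J_t$.
\end{proof}

Following \cite[\S7]{BHKMN}, with shift $\rho_M$, we define the gCST by
\[
C_{t,h}\sigma=e^{-th(\xi_\lambda)}\,e^{t\hat h}\sigma,\qquad \xi_\lambda:=\lambda+\rho_M,\quad\sigma\in\HH^\lambda .
\]
It is $G$-equivariant. Decompose $\sigma=\sum_\nu\sigma^{(\nu)}$ into weight vectors. At a point with $\mu(x)=\xi\in\ft_+$,
\begin{equation}\label{eq_C}
C_{t,h}\sigma=e^{-t\Psi(\xi)}\,\widetilde\Delta_t^{1/2}\,\Sigma_t,\qquad \Sigma_t=\sum_\nu e^{-t\langle\lambda-\nu,a\rangle}\sigma^{(\nu)},
\end{equation}
where
\[
\Psi(\xi)=h(\xi_\lambda)-h(\xi)-\langle\xi_\lambda-\xi,\nabla h(\xi)\rangle .
\]
At a point $kx$ we set $\Sigma_t(kx)=k\cdot\Sigma'_t(x)$, where $\Sigma'_t$ is formed from $k^{-1}\sigma$. Then \eqref{eq_C} holds on all of $M$, with $\xi=\mu_\inv$.

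We have $\nabla\Psi(\xi)=\Hess h(\xi)(\xi-\xi_\lambda)$. So $\Psi$ vanishes at $\xi_\lambda$, has Hessian $\Hess h(\xi_\lambda)$ there, and increases strictly along rays from $\xi_\lambda$.

\subsection{Convergence of quantum states}
For $\sigma\in\HH^\lambda$, define its top harmonic on $GY$ by
\[
\sigma^{\rm top}(ky)=k\cdot\big((k^{-1}\sigma)^{(\lambda)}(y)\big).
\]
If $\sigma=j(v)$ for a $G$-map $j$ on $V_\lambda$, then $\sigma^{\rm top}$ restricts on $GY^\circ_{\xi_\lambda}$ to $v\otimes u$, where $u=j(v_\lambda)|_{Y^\circ_{\xi_\lambda}}\in\Rm^\lambda$.

\begin{theorem}\label{thm_states}
Let $\sigma\in\HH^\lambda$. Against compactly supported continuous test sections on $M$,
\[
\lim_{t\to\infty}C_{t,h}\sigma=\sigma_\infty:=\pi^{r/2}\,b^{1/2}\,\sigma^{\rm top}\,\delta_{\lambda+\rho_M}\ \in\HH^\lambda_\infty .
\]
The measures $|C_{t,h}\sigma|_t^2\,\omega^n/n!$ converge in the same sense to the energy measure of $\sigma_\infty$.

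Suppose that $\mu$ is proper and that $C_{t_0,h}\sigma$ is square integrable for some $t_0>0$, as is the case if $M$ is compact. Then $\|C_{t,h}\sigma\|_t\to\|\sigma_\infty\|_\infty$.
\end{theorem}

\begin{proof}
Assume $\sigma\neq0$. By Lemma~\ref{lem_nec}, $\lambda\in\bar\tau$ and $\xi_\lambda\in\tau\cap\mathbb A$. Consider the invariant measures
\[
m_t=e^{-t\Psi\circ\mu_\inv}\,\widetilde\Delta_t^{1/2}\,\omega^n/n! .
\]
By \eqref{eq_C} and \eqref{eq_norm}, the two families of measures in the statement are $\Sigma_t\,m_t$ and $|\Sigma_t|^2m_{2t}$.

By the first part of Lemma~\ref{lem_asy}, $m_t$ tends to zero on compact sets disjoint from $\mu_\inv^{-1}(\xi_\lambda)$. This level lies in the open set $GY$, where the Liouville measure is
\[
\vol(\OO_{\mu(y)})\,dk\,d\!\vol_Y(y).
\]
The second part of Lemma~\ref{lem_asy} and Lemma~\ref{lem_laplace} therefore give
\[
m_t\longrightarrow\pi^{r/2}\,b^{1/2}\,\delta_{\xi_\lambda}\qquad\text{on }M .
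\]

The sections $\Sigma_t$ are locally uniformly bounded on $M$, since $\langle\lambda-\nu,a\rangle\geq0$. As $\lambda\in\bar\tau$, we have $V_\lambda=\CC v_\lambda\oplus\bar\fn V_\lambda$. So $\langle\lambda-\nu,a\rangle>0$ on $Y$ for all weights $\nu\neq\lambda$, and $\Sigma_t\to\sigma^{\rm top}$ locally uniformly on $GY$. This proves both limits. The section $\sigma_\infty$ is polarized by Proposition~\ref{prop_polarized}. Its energy is locally finite because $\sigma^{\rm top}$ is continuous on $GY$.

For the last statement, let $\mathcal U$ be the preimage under $\mu_\inv$ of a closed ball around $\xi_\lambda$. This set is compact. Outside it $\Psi\geq c>0$, so there
\[
m_{2t}\leq e^{-2c(t-t_0)}(t/t_0)^{\dim G/2}\,m_{2t_0}.
\]
By Schur orthogonality, the average of $|\Sigma_t|^2$ over a $G$-orbit is a combination of the functions $e^{-2t\langle\lambda-\nu,a\rangle}$ with nonnegative coefficients. So it does not increase with $t$. Hence the mass outside $\mathcal U$ tends to zero.
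\end{proof}

Together with \eqref{eq_energy}, the last statement proves the conjecture on norms in \cite[\S1]{MNPW}, and extends it to non-abelian groups.

\section{The limit transform and quantization commutes with reduction}\label{sec_iso}

In this section $\mu$ is proper. We use the convexity theorem in the following form \cite{HNP,Sj98,Kn}: \emph{for a connected Hamiltonian $G$-manifold with proper moment map, $P=\mu_\inv(M)$ is closed and convex, and $\mu_\inv:M\to P$ is open.} The affine hull of $P$ is $\mathbb A$.

\subsection{Position of the Bohr--Sommerfeld levels}
Call $y\in Y$ \emph{balanced} if the weights $\nu_j$ of its stabilizer algebra $\fs\subset\fa$ on $T_yY$ satisfy a linear relation with all coefficients positive. By the normal form \eqref{eq_normal}, a balanced point of $Y_\xi$ lies in the closure of $Y^\circ_\xi$.

If $y$ is not balanced, some nonzero $X\in\fs$ has all $\nu_j(X)\geq0$. Then $\langle\mu,X\rangle|_Y$ has a local maximum at $y$. By openness, all points of $Y_\xi$ are therefore balanced when $\xi\in\tau$ is in the relative interior of $P$.

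\begin{lemma}\label{lem_inj}
If $\HH^\lambda\neq0$, then $\xi_\lambda$ lies in the relative interior of $P$. The map $\sigma\mapsto\sigma_\infty$ is injective.
\end{lemma}

\begin{proof}
Let $s\neq0$ be a highest weight vector, and suppose the first claim fails. The segment from a point of $\mu(Y^\circ)$ to $\xi_\lambda$ lies in $\tau\cap\mathbb A$ and meets the relative boundary of $P$ at some $\xi$. Choose $X\in\fa\setminus0$ such that $\langle\cdot,X\rangle$ attains its maximum over $P$ at $\xi$. Then $\langle\xi-\xi_\lambda,X\rangle\leq0$.

A point $y\in Y_\xi$ is fixed by $X$, and its weights $\nu_j(X)$ are nonnegative and not all zero. Applying \eqref{eq_monomial} to a nonzero Taylor coefficient of $s|_Y$ at $y$ gives $\langle\xi-\xi_\lambda,X\rangle>0$, a contradiction.

It follows that $Y^\circ_{\xi_\lambda}\neq\emptyset$. The tangent spaces of this submanifold span $TY$ over $\CC$, so $s$ does not vanish identically on it. This proves injectivity.
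\end{proof}

\subsection{Extension of highest weight vectors}
Put $\eta=\lambda+\rho$, and let $\OO\cong G/T$ be the coadjoint orbit of $-\eta$ with its K\"ahler structure. Let $E_\OO$ be the homogeneous holomorphic line bundle whose fiber at $-\eta$ has weight $-\lambda$, so that $H^0(\OO,E_\OO)=V_\lambda^*$. Set
\[
\widetilde M=M\times\OO,\qquad \widetilde E=E\boxtimes E_\OO,\qquad \tilde\mu(x,\zeta)=\mu(x)+\zeta,\qquad f=|\tilde\mu|^2 .
\]
Formula \eqref{eq_weight} holds for $\widetilde E$ and $\tilde\mu$. The function $f$ is proper. By the convexity theorem for $\widetilde M$, its local minima are global.

Let $p=(x,-\eta)$ be a critical point of $f$, and $\beta=\tilde\mu(p)$. Then $\beta$ fixes $p$. So $\beta\in\ft$, and $\xi:=\mu(x)=\eta+\beta\in\ft$.

For a complex module $V$ of the torus generated by $\beta$, let $\|V\|=\sum|\nu(\beta)|$, summed over its weights. Split $T_p\widetilde M=T_+\oplus T_{\leq0}$ according to the sign of $\nu(\beta)$. The map $R$ of $\widetilde M$ embeds $\fn_\beta$ in $T_+$. Let $\NN$ be the orthogonal complement of $R\fn_\beta$ in $T_+$. The following lemma is the form of the inequality of Paradan and Vergne \cite[\S3.2]{PV} that we need.

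\begin{lemma}\label{lem_magic}
If $\NN\neq0$, then $|\beta|^2+\frac12\|T_p\widetilde M\|>\|\fn_\beta\|$.
\end{lemma}

\begin{proof}
As a module, $T_p\widetilde M\cong V\oplus\fn_\xi\oplus\fn_{-\eta}$ for some $V$, since $\fn_\xi$ embeds in $T_xM$. Let $\Phi_\xi$ be the system of roots vanishing on $\xi$, and let $\rho_\xi$ be half the sum of its positive roots. For a positive $\alpha\in\Phi_\xi$ we have $|\alpha(\beta)|=\alpha(\eta)$. Hence
\[
\|\fn_{-\eta}\|=\|\fn_\beta\|,\qquad \|\fn_\xi\|=\|\fn_\beta\|-2\langle\rho_\xi,\eta\rangle .
\]
Let $\eta'$ be the projection of $\eta$ to the span of $\Phi_\xi$. The projection of $\beta$ is $-\eta'$, so
\[
|\beta|^2+\tfrac12\|T_p\widetilde M\|-\|\fn_\beta\|=\tfrac12\|V\|+|\beta+\eta'|^2+|\eta'-\rho_\xi|^2+\langle\rho_\xi,\eta'-\rho_\xi\rangle .
\]
We have $\langle\eta,\alpha^\vee\rangle\geq1$ for all positive roots. So $\eta'-\rho_\xi$ is dominant for $\Phi_\xi$, and all four terms are nonnegative.

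Suppose they all vanish. Then $\|V\|=0$ and $\xi=\eta-\rho_\xi$. The simple roots of $\Phi_\xi$ satisfy $\langle\eta,\alpha^\vee\rangle=1$, so they are simple roots of $\fg$. Any other simple root $\alpha$ has $\langle\alpha,\rho_\xi\rangle\leq0$, hence $\alpha(\xi)>0$. Thus $\xi$ is dominant, and each root occurs at most once in $\fn_\xi\oplus\fn_{-\eta}$. Therefore $\dim T_+\leq\dim\fn_\beta$, and $\NN=0$.
\end{proof}

\begin{proposition}\label{prop_extend}
Let $c>\min f$. Every $G$-invariant holomorphic section $\tilde s$ of $\widetilde E$ over $\{f<c\}$ extends to a $G$-invariant holomorphic section over $\widetilde M$.
\end{proposition}

\begin{proof}
Let $f(p)=c$ and $\beta=\tilde\mu(p)$. We first find a holomorphic section on a neighborhood $\mathcal U$ of $p$ which agrees with $\tilde s$ on $\mathcal U\cap\{f<c\}$.

If $p$ is not critical, the holomorphic flow of $-J\beta^\#$ strictly decreases $f$ near $p$. Its lift to $\widetilde E$ preserves $\tilde s$. So pulling back $\tilde s$ by this flow for a short time gives the extension.

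If $p$ is critical, we may assume $p=(x,-\eta)$. Choose holomorphic coordinates which linearize the torus generated by $\beta$. On the coordinate subspace $T_{\leq0}$ we have $\langle\tilde\mu,\beta\rangle\geq|\beta|^2$, since the downward gradient flow of this function converges there to the fixed set. So $f\geq c$ on this subspace. If $\NN=0$, its $G$-translates fill a neighborhood of $p$, because $(Z+\bar Z)^\#\equiv RZ$ modulo $T_{\leq0}$ for $Z\in\fn_\beta$. Then $p$ would be a local minimum of $f$, which is impossible. Hence $\NN\neq0$.

The space $\NN$ is orthogonal to $R\fg_\CC$, so $d\tilde\mu$ vanishes on it. By \eqref{eq_weight}, the Hessian of $f$ is negative definite on $\NN$. Moving the coordinate subspace $\NN\oplus T_{\leq0}$ by $\exp\fn_\beta$ gives new holomorphic coordinates
\[
(\zeta,z,Z)\in\NN\times T_{\leq0}\times\fn_\beta ,
\]
and a holomorphic frame of $\widetilde E$ which is $\fn_\beta$-invariant and an eigenvector of $\beta$. Choose a small box $\mathcal U=\{|\zeta|\leq\epsilon,\ |z|<\epsilon',\ |Z|<\epsilon'\}$ on which $f$ is concave in $\zeta$, and such that $f<c$ on the closure of the shell $\{|\zeta|=\epsilon\}$. For fixed $(z,Z)$, the set $\{f\geq c\}$ is a compact convex subset of the open $\zeta$-ball. So $\mathcal U\cap\{f<c\}$ is connected, and it suffices to extend $\tilde s$ from a neighborhood of the shell to $\mathcal U$.

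If $\dim\NN\geq2$, this is Hartogs' theorem. If $\dim\NN=1$, then near the shell $\tilde s$ is independent of $Z$ and is given by a series $\sum c_{kl}\zeta^kz^l$ with $k\in\ZZ$ and $l_j\geq0$. Let $\nu_0(\beta)>0$ and $\nu_j(\beta)\leq0$ be the weights on $\NN$ and $T_{\leq0}$. If $c_{kl}\neq0$, invariance under $\beta$ and \eqref{eq_weight} give
\[
|\beta|^2=\big(k+\tfrac12\big)\nu_0(\beta)+\sum_j\big(l_j+\tfrac12\big)\nu_j(\beta)+\tfrac12\|\fn_\beta\| .
\]
For $k\leq-1$ the right-hand side is at most $\|\fn_\beta\|-\frac12\|T_p\widetilde M\|$, contrary to Lemma~\ref{lem_magic}. So the series has no negative powers, and $\tilde s$ extends.

Every point of $\{f=c\}$ is a limit of points of $\{f<c\}$, so the germs just constructed are compatible. They define a holomorphic section on a neighborhood of the compact set $\{f\leq c\}$, hence on $\{f<c'\}$ for some $c'>c$. Each component of such a sublevel set contains a global minimum of $f$. By the identity theorem the extension is therefore unique and invariant. It follows that the supremum of the levels to which $\tilde s$ extends is infinite.
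\end{proof}

\begin{theorem}\label{thm_iso}
If $\mu$ is proper, then for every dominant weight $\lambda$ the map $\sigma\mapsto\sigma_\infty$ is a $G$-equivariant isomorphism $\HH^\lambda\to\HH^\lambda_\infty$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem_inj}, it remains to show that each square-integrable $u\in\Rm^\lambda$ is the restriction of a highest weight vector. Assume $u\neq0$. Then $\lambda\in\bar\tau$ and $Y^\circ_{\xi_\lambda}\neq\emptyset$. So $\xi_\lambda$ is in the relative interior of $P$, and all points of the compact set $Y_{\xi_\lambda}$ are balanced.

By Lemma~\ref{lem_removable}, $u$ extends to a holomorphic section near $Y_{\xi_\lambda}$ in $Y$. Transport along $\fn$ extends it further to an $\fn$-invariant holomorphic section $s$ near $Y_{\xi_\lambda}$ in $M$. These extensions are unique as germs, and $G_\tau$ normalizes $\fn$. So $s$ has weight $\lambda$ and is $G'_\tau$-invariant. In particular it is killed by all positive root vectors.

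As in the Borel--Weil theorem, this means that $s$ is the restriction to $M\times\{-\eta\}$ of a $G$-invariant holomorphic section $\tilde s$ of $\widetilde E$, defined near $G\cdot(Y_{\xi_\lambda}\times\{-\eta\})$. This set is the minimum set of $f$. Indeed, $\eta$ is regular and its projection to $\fz$ is $\xi_\lambda$, so
\[
|\mu(x)-\eta|\geq|\mu_\inv(x)-\eta|\geq|\xi_\lambda-\eta| ,
\]
with equality throughout exactly when $\mu(x)=\xi_\lambda$.

By Proposition~\ref{prop_extend}, $\tilde s$ extends to an element of $\big(H^0(M,E)\otimes V_\lambda^*\big)^G$. Its restriction to $M\times\{-\eta\}$ is the required highest weight vector.
\end{proof}

\section{Remarks on the hypotheses}\label{sec_remarks}

\begin{remark}
The results include \cite[Thms.~4.9 and 5.5]{BHKMN}. Take $M=T^*K$ with one of the structures $J_g$ used there, $G=K\times K$, and the function $\frac12(h(\xi_1)+h(-\xi_2))$. Then $J_t=J_{g+th}$ and $\Pm_\infty$ is the Kirwin--Wu polarization. In this case too, the states converge on all of $T^*K$, and not only on the regular stratum.
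\end{remark}

\begin{remark}
Proposition~\ref{prop_ray}(b) and Theorem~\ref{thm_iso} fail without a global hypothesis. Let $M=\{1<|z|<2\}\subset\CC$ with the rotation action, and $h(\xi)=\xi^2/2$. Then $z\mapsto e^{t|z|^2/2}z$ identifies $(M,J_t)$ with an annulus of a different modulus. Moreover, infinitely many $\HH^\lambda$ are nonzero, while only finitely many Bohr--Sommerfeld levels are nonempty.
\end{remark}

\begin{remark}
The energy condition cannot be omitted from Theorem~\ref{thm_iso}. Let the maximal torus of $SU(2)$ act diagonally on $\PP^1\times\PP^1$, with $L=\OO(k,k)$ and $k\geq1$. The level $0$ contains two fixed points, and $M^\circ_0\cong\CC^*$. So $\Rm^0$ is infinite-dimensional, whereas $\dim\HH^0=k$.
\end{remark}

\appendix

\section{Singular levels of the invariant torus action}

Near a point $y\in Y$ with stabilizer algebra $\fs\subset\fa$, the local normal form for torus actions \cite{GS84} provides smooth coordinates in which
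\begin{equation}\label{eq_normal}
\mu=\mu(y)+\eta_0-\tfrac12\sum_j|z_j|^2\nu_j .
\end{equation}
Here the components of $\eta_0\in\fa\cap\fs^\perp$, and the complex numbers $z_j$, are among the coordinates. The weights $\nu_j$ span $\fs$, because $T_\inv$ acts effectively.

\subsection{Laplace approximation}

\begin{lemma}\label{lem_laplace}
Let $\xi\in\tau\cap\mathbb A$, and let $\Psi$ be defined as in Section~\ref{sec_bundle} with $\xi$ in place of $\xi_\lambda$. The Riemannian measure of $Y^\circ_\xi$ is locally finite on $Y$. Against compactly supported continuous functions on $Y$,
\[
e^{-t\Psi\circ\mu}\det\big(1+\tfrac t2Hq\big)^{1/2}\,d\!\vol_Y\ \longrightarrow\ \pi^{r/2}\,d\!\vol_{Y^\circ_\xi}.
\]
\end{lemma}

\begin{proof}
Away from $Y_\xi$ the left-hand side decays exponentially. The operator $q$ is the Gram matrix of the differentials $d\mu_1,\dots,d\mu_r$ of the components of $\mu$ along $\fa$. So on $Y^\circ$ the claim follows from the coarea formula and Laplace's method. It remains to show that no mass accumulates on $Y_\xi\setminus Y^\circ$.

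Let $d=\dim_\RR Y$, and use coordinates $x_1,\dots,x_d$ as in \eqref{eq_normal}, in which $\mu$ is a polynomial of degree at most two. We have $\det(1+tq)=\sum_It^{|I|}\,|\bigwedge_{i\in I}d\mu_i|^2$. So the density is bounded by
\[
C\sum_{|I|=|I'|\leq r}t^{|I|/2}\,e^{-ct|\mu_I-\xi_I|^2}\,\Big|\det\frac{\partial\mu_I}{\partial x_{I'}}\Big| .
\]
Fix the coordinates outside $I'$. By B\'ezout's theorem, each value of $x_{I'}\mapsto\mu_I$ has at most $2^{|I|}$ nondegenerate preimages. By the area formula, the integral of the corresponding term over $x_{I'}$ is bounded independently of $t$. Hence
\begin{equation}\label{eq_cube}
\text{a cube of side $\epsilon\leq1$ has mass at most }C\epsilon^{d-r},\ \text{uniformly in }t .
\end{equation}
In particular, the limit measure on $Y^\circ$ is locally finite on $Y$ and obeys the same bound on open cubes.

The points with a given stabilizer algebra of dimension $k\geq1$ form a submanifold of dimension at most $d-2k$, on which $\mu$ has rank $r-k$. So $Y_\xi\setminus Y^\circ$ is a locally finite union of submanifolds of dimension less than $d-r$. Its compact subsets can therefore be covered by finitely many open cubes with $\sum\epsilon_i^{d-r}$ arbitrarily small. Now \eqref{eq_cube} completes the proof.
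\end{proof}

\subsection{Removable singularities}

\begin{lemma}\label{lem_removable}
Let $\xi=\lambda+\rho_M$, and suppose that all points of $Y_\xi$ are balanced. If $u\in\Rm^\lambda$ is square integrable, then $u$ is the restriction of a unique germ of holomorphic section of $E|_Y$ along $Y_\xi$.
\end{lemma}

\begin{proof}
The submanifold $Y^\circ_\xi$ is dense in $Y_\xi$, and its tangent spaces span $TY$ over $\CC$. So local extensions are unique and compatible. We construct one near each $y\in Y_\xi$, by induction on the dimension of the stabilizer algebra $\fs$. If $\fs=0$, we transport $u$ along the flows of $J_Y\fa^\#$.

Let $\fs\neq0$. A complement of $\fs$ in $\fa$ acts freely near $y$. Local K\"ahler reduction by this complement changes norms and volumes by bounded factors. We may therefore assume that $\fs=\fa$, that $\xi$ is the origin of $\mathbb A$, and that $y$ is the center of a ball in $\CC^m\times\CC^{m'}$ with coordinates $(z,z')$. The torus acts on $z_j$ with weight $\nu_j\neq0$, and trivially on $z'$. We take the metric to be standard at the origin, and use a frame of pure weight to regard $u$ as a function. Put
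\[
\mathcal W=\Big\{p\in\RR^m:\sum p_j\nu_j=0\Big\},\qquad \mathcal C=\mathcal W\cap\RR^m_{\geq0}.
\]
Since $y$ is balanced, $\mathcal C$ contains a strictly positive vector.

\emph{Extension off the coordinate hyperplanes.} Choose an invariant K\"ahler potential, normalized so that $\varphi=|z|^2+|z'|^2+\dots$. For $x=(z,z')$ and $X\in\fs$, write $e^Xx=(e^{\nu_j(X)}z_j,z')$. The function $X\mapsto\varphi(e^Xx)$ is convex on the convex set where it is defined. Its critical points are the $X$ with $e^Xx\in Y_\xi$.

Suppose that $x$ is small and that the support of $z$ is the support of a vector in $\mathcal C$. Then upper bounds for the $\nu_j(X)$ on this support imply lower bounds. So the minimum is attained, at a point of $Y_\xi$ of norm $O(|x|)$ with the same support. If the support is full, the minimizer is unique and nondegenerate, and the point lies in $Y^\circ_\xi$.

By equivariance, $u$ thus extends to a holomorphic function $\tilde u$ on a smaller ball minus the hyperplanes $z_j=0$. By \eqref{eq_monomial},
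\[
\tilde u=\sum_kc_k(z')z^k,\qquad k\in\ZZ^m,\quad k+\tfrac12\in\mathcal W .
\]
It suffices to show that $c_k\neq0$ implies $k+\frac12\in\mathcal C$, for then all $k_j\geq0$.

\emph{The case $\dim\mathcal W\geq2$.} Let $F$ be a facet of $\mathcal C$, and let $I$ be the set of coordinates vanishing on $F$. The complement of $I$ is the support of a nonzero vector in $\mathcal C$. So $Y_\xi$ contains points near the origin with this support, and these have smaller stabilizers. By induction $u$ extends holomorphically near such a point. By uniqueness, this extension agrees with $\tilde u$ off the hyperplanes. Hence $c_k=0$ whenever $k_j<0$ for some $j\in I$. As $F$ varies, the inequalities $p_j\geq0$ with $j\in I$ cut out $\mathcal C$ in $\mathcal W$. This proves the claim.

\emph{The case $\dim\mathcal W=1$.} Let $\mathcal W=\RR p$ with $p_j>0$ and $\sum p_j=1$. For each $k$ that occurs, all the numbers $k_j+\frac12$ have the same sign. Since $\mu$ and $d\mu$ vanish on $\{z=0\}$, we have
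\[
\mu=-\tfrac12\sum|z_j|^2\nu_j+O(|x|\,|z|^2).
\]
So on $Y_\xi$ near the origin, every $|z_j|$ is comparable to $\varrho=\prod|z_j|^{p_j}$.

Put $\vartheta_j=\arg z_j$. The functions $(\varrho,\vartheta,z')$ separate the orbits $\{e^Xx\}$ and are constant on them. They therefore map a part of $Y^\circ_\xi$ onto $(0,\epsilon)\times(S^1)^m\times\{|z'|<\epsilon\}$. On $Y^\circ_\xi$ we have $|d\varrho|\leq C$ and $|d\vartheta_j|\leq C/\varrho$, so
\[
d\!\vol\geq c\,\varrho^m\,d\varrho\,d\vartheta\,dz' .
\]
The point of $Y^\circ_\xi$ with invariants $(\varrho,\vartheta,z')$ differs from $(\varrho e^{i\vartheta},z')$ by $e^X$ with $X$ bounded. So the values of $|\tilde u|$ at these two points are comparable. Square integrability of $u$ and Parseval's identity now give
\[
\sum_k\int|c_k(z')|^2dz'\int_0^\epsilon\varrho^{\,\sum_j(2k_j+1)}\,d\varrho<\infty .
\]
If all $k_j\leq-1$, the exponent is at most $-1$ and the integral in $\varrho$ diverges. So $c_k=0$ for such $k$, which proves the claim.
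\end{proof}

\end{document}
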